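\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{cited}{Theorem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Orderings of consecutive prime gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banks, Freiberg and Turnage-Butterbaugh showed that the gaps between
consecutive primes contain arbitrarily long increasing and decreasing
runs. We prove that a proportion at least $\exp(-\e^{Cm})$ of the
primes up to $x$ begin such a run of $m$ gaps, uniformly for
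$m\le c\sqrt{\log\log x}$. The same bound holds for ten explicit
non-monotone orderings of each length $m\ge4$. In particular, all six
orderings of three consecutive gaps, and all eight sequences of three
consecutive rises and falls, occur with positive lower density. Each
of our orderings also occurs infinitely often within intervals of
length $\exp(Cm^2)$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p_r$ be the $r$-th prime and put $d_r=p_{r+1}-p_r$. Given a
permutation $\sigma=(\sigma_1,\dots,\sigma_m)$ of $1,\dots,m$, we say
that the run of gaps
\[
 (\delta_1,\dots,\delta_m)=(d_r,\dots,d_{r+m-1})
\]
has \emph{pattern} $\sigma$ if its terms are distinct and $\delta_j$
is the $\sigma_j$-th smallest. Let $N_\sigma(x)$ count the runs with
pattern $\sigma$ and $p_{r+m}\le x$. The Poisson model for prime gaps
predicts that $N_\sigma(x)\sim\pi(x)/m!$ for every $\sigma$.
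Erd\H os and Tur\'an \cite{ET} asked whether long monotone runs exist
and, more generally, whether the rises and falls in a run can be
prescribed (see also \cite{Sp}). Erd\H os \cite{E} proved that
$N_\sigma(x)\gg\pi(x)$ when $m=2$. For longer runs, the following was
deduced in \cite{BFT} from the Maynard--Tao theorem \cite{M1}.

\begin{cited}[Banks--Freiberg--Turnage-Butterbaugh]
If $\sigma$ is $(1,2,\dots,m)$ or $(m,\dots,2,1)$, then
$N_\sigma(x)\to\infty$ as $x\to\infty$.
\end{cited}

Shiu \cite{Sh} obtained monotone runs of length $\gg\log\log\log x$
below $x$, for arbitrarily large $x$. Pintz \cite{P} showed that one
gap can exceed any fixed number of its neighbours on both sides, but
his result does not order the neighbours. Nieuwveld \cite{N} recently
reported knowing of no extension of the theorem above to any other
fixed pattern.

In this note we treat non-monotone patterns of every length, count
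their occurrences to the right order of magnitude, and allow $m$ to be
as large as $c\sqrt{\log\log x}$. We fall short of the full question
of Erd\H os and Tur\'an. For example, we do not obtain
$\delta_1<\delta_2>\delta_3<\delta_4>\delta_5$.

Our results come from one theorem about consecutive primes in a family
of intervals. An \emph{array} of type $(G,K,b)$ and width $\ell$
consists of $GKb$ disjoint intervals
\[
 J(v,u,a)\qquad(1\le v\le G,\ 1\le u\le K,\ 0\le a<b),
\]
each made up of $\ell$ consecutive integers. The intervals with a
given $v$ form a \emph{row}, and those with a given $(v,u)$ form a
\emph{cell}. For an array contained in $[1,y]$, put
\[
 \cP(n)=\{1\le h\le y: n+h\text{ is prime}\}.
\]
A row is \emph{$m$-separated} at $n$ if it contains at least $m+1$
elements of $\cP(n)$ and none of its cells contains more than one.

\begin{theorem}\label{thm:1}
There are absolute constants $G$ and $C$, and for each $m\ge2$ there
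are positive integers $K\le Cm^2$ and $b\le\e^{Cm}$, with the following
property. Put $k=GKb$, and let an array of type $(G,K,b)$ and width
$\ell$ be contained in $[1,y]$, where
\begin{equation}\label{eq:range}
 \ell\ge k^{20}\log y\qquad\text{and}\qquad y\le k^{-8}\log x.
\end{equation}
Then for at least
\[
 x\,\e^{-k^8}\,(\ell/\log x)^k
\]
integers $n\in(x,2x]$, the set $\cP(n)$ lies in the array, it meets
each interval at most once, and at least two rows are $m$-separated.
\end{theorem}

The proof combines two known ideas. The first is an upper bound for
pairs of primes under the Maynard--Tao weights, used for fixed $k$ by
Banks, Freiberg and Maynard \cite{BFM}, following Polymath \cite{Po}.
The second is Maynard's method \cite[Theorem 3.3]{M2} of averaging over
tuples to obtain positive proportions, which builds on \cite{GPY}. We
need both for the same weights, with $k$ growing, so we prove the sieve
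estimates in full. Tuples with several widely separated scales were
used earlier by Pintz \cite{P}.

In the corollaries, $c$ and $C$ are positive absolute constants.

\begin{corollary}\label{cor:1}
If $2\le m\le c\sqrt{\log\log x}$ and $\sigma$ is $(1,2,\dots,m)$ or
$(m,\dots,2,1)$, then
\begin{equation}\label{eq:count}
 N_\sigma(x)\ge\pi(x)\exp(-\e^{Cm}).
\end{equation}
In particular, for every large $x$ the primes up to $x$ contain both
an increasing and a decreasing run of $\gg\sqrt{\log\log x}$ gaps.
\end{corollary}

For fixed $m$, a positive proportion of monotone runs could also be
obtained by inserting the geometrically spaced tuples of \cite{BFT}
into the argument of \cite{M2}. Those tuples have diameter doubly
exponential in $m$, which restricts $m$ to $O(\log\log\log x)$.
Moreover, all their subsets have monotone gaps, so they cannot give
the next result.

\begin{corollary}\label{cor:2}
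If $3\le m\le c\sqrt{\log\log x}$, then \eqref{eq:count} holds for each
of the patterns
\begin{gather*}
 (1,\,m,\,2,3,\dots,m-1),\qquad (1,\,m,\,m-1,\dots,3,2),\\
 (m-1,\,m,\,1,2,\dots,m-2),\qquad (m-1,\,m,\,m-2,\dots,2,1),\\
 (m,\,1,2,\dots,m-1),
\end{gather*}
and for their reversals. Consequently, each of the following holds for
a set of $r$ of positive lower density:
\begin{enumerate}
\item[(a)] any prescribed strict ordering of $d_r,d_{r+1},d_{r+2}$;
\item[(b)] any prescribed choice of signs $\pm$ for the three numbers
$d_{r+1}-d_r$, $d_{r+2}-d_{r+1}$, $d_{r+3}-d_{r+2}$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:1} also applies to arrays of bounded size. For
monotone runs, this improves the doubly exponential diameter that
comes from \cite{BFT}.

\begin{corollary}\label{cor:3}
Each pattern of length $m$ in Corollaries \ref{cor:1} and \ref{cor:2}
occurs for infinitely many $r$ with $p_{r+m}-p_r\le\exp(Cm^2)$.
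\end{corollary}

\section{Proofs}

All implied constants are absolute, and $p$ denotes a prime. We write
\[
 L=\log x,\qquad w=k^6,\qquad z=x^{1/k^5},\qquad \rho=\frac{\log k}{k}.
\]
We use the following form of the Bombieri--Vinogradov theorem (see the
proof of \cite[Theorem 3.2]{M2}). Put $\Pi=\pi(2x)-\pi(x)$ and
\[
 E(q)=\max_{(a,q)=1}
 \Bigl|\#\{x<p\le2x:p\equiv a\bmod q\}-\frac{\Pi}{\varphi(q)}\Bigr|.
\]
There is an absolute $c_1>0$ and, for large $x$, an integer $B$, equal
to $1$ or a prime, such that $\log B\ll\sqrt L$ and
\begin{equation}\label{eq:BV}
 \sum_{q\le x^{1/3},\ (q,B)=1}E(q)\ll x\,\e^{-c_1\sqrt L}.
\end{equation}

Call an integer \emph{rough} if it has no prime factor in $(w,z]$.
Given a set of integers $\cH\subseteq[1,y]$, call $n\in(x,2x]$
\emph{$\cH$-regular} if
\[
 \{1\le h\le y:n+h\text{ is rough}\}=\cH.
\]
Such an $n$ determines $\cH$, and it satisfies $\cP(n)\subseteq\cH$.

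\begin{lemma}\label{lem:1}
There are absolute constants $c_0,C_0,k_0>0$ with the following
property. Let $k_0\le k\le L^{1/29}$ and $y\le L/k^8$. Let
$\cH=\{h_1,\dots,h_k\}\subseteq[1,y]$ consist of $k$ integers with no
prime factor up to $w$, and suppose that
\begin{equation}\label{eq:good}
 \sum_{p\mid\Delta,\ p>w}\frac1p\le k^{-3},
 \qquad\text{where}\qquad\Delta=\prod_{i<j}|h_i-h_j|.
\end{equation}
Then there is a function $\nu\ge0$, supported on $\cH$-regular
integers, such that $\sum_n\nu(n)\le1$ and
\begin{align}
 \sum_{n:\ h_i\in\cP(n)}\nu(n)&\ge c_0\rho &&(1\le i\le k),
   \label{eq:one}\\
 \sum_{n:\ h_i,h_j\in\cP(n)}\nu(n)&\le C_0\rho^2 &&(i\ne j),
   \label{eq:two}\\
 \nu(n)&\le\e^{k^7}L^k/x &&(\text{all }n).\label{eq:sup}
\end{align}
\end{lemma}

\begin{proof}
We take $k_0$ large, so that $x$ is large too. Put
\[
 R=x^{1/20},\qquad W=\prod_{p\le w,\ p\ne B}p,\qquad
 Q=BW\Delta,\qquad\kappa=\frac{\varphi(Q)}{Q}.
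\]
Every prime up to $w$ divides $Q$, and
$W\le\e^{2w}\le\exp(2L^{1/4})$. By \eqref{eq:good} and Mertens' theorem,
\begin{equation}\label{eq:kappa}
 \sum_{p\mid Q,\ p>w}\frac1p\le2k^{-3},\qquad
 \frac{\kappa W}{\varphi(W)}\ge\frac13,\qquad
 \frac1\kappa\ll\log k.
\end{equation}
Let $\cS$ be the set of squarefree positive integers coprime to $Q$.
We shall also use the classical inequality
\begin{equation}\label{eq:selberg}
 \sum_{s\le Z,\ (s,q)=1}\frac{\mu^2(s)}{\varphi(s)}
 \ge\frac{\varphi(q)}q\log Z\qquad(Z\ge1).
\end{equation}

\medskip
\emph{Step 1: mean values.}
For $r\in\cS$ define
\[
 \psi_r(a)=\prod_{p\mid r}\frac{1-p\one_{p\mid a}}{p-1}
 =\frac1{\varphi(r)}\sum_{d\mid(r,a)}\mu(d)\,d.
\]
Thus $|\psi_r|\le1$, and $\psi_r(a)=1/\varphi(r)$ if $(r,a)=1$. A
\emph{vector} $\br=(r_j)$ will have pairwise coprime entries in $\cS$,
one for each of a given list of shifts $h_j$. We write $r$ for the
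product of its entries. For a finitely supported real function $f$ on
vectors, put
\[
 \Psi_f(n)=\sum_\br f_\br\prod_j\psi_{r_j}(n+h_j),\qquad
 \|f\|_a^2=\sum_\br\frac{f_\br^2}{\varphi(r)}
   \Bigl(\frac r{\varphi(r)}\Bigr)^a .
\]
(The $f_\br$ are the diagonal variables of Selberg's sieve, as in
\cite{M1}.) Let $\MM$ denote the mean of a periodic function of $n$.

Say that $p$ is \emph{used} at $j$ if $p\mid r_j$ for some $\br$ in the
support of $f$. Suppose that, for each $p$, the shifts at which $p$ is
used are distinct modulo $p$. We claim that
\begin{equation}\label{eq:mean}
 \MM\Psi_f^2\le\|f\|_1^2.
\end{equation}
For these shifts the functions $\psi_p(n+h_j)$ have mean $0$, variance
$1/(p-1)$ and pairwise covariance $-1/(p-1)^2$. Together with the
constant $1$, they therefore have a Gram matrix that is at most
\[
 \operatorname{diag}\bigl(1,\,p/(p-1)^2,\dots,p/(p-1)^2\bigr)
\]
as a quadratic form. Taking the tensor product over $p$ gives
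\eqref{eq:mean}.

Call a finitely supported function $F\ge0$ on $\cS$ \emph{decreasing}
if $F(r)\le F(d)$ whenever $d\mid r$. For such $F$ and any $d\in\cS$,
\begin{equation}\label{eq:dec}
 \sum_{r:\ d\mid r}\frac{F(r)}{\varphi(r)}
 \le\frac1{\varphi(d)}\sum_r\frac{F(r)}{\varphi(r)}.
\end{equation}
Write $(r/\varphi(r))^3=\sum_{d\mid r}\eta(d)$, where $\eta$ is
multiplicative and $0\le\eta(p)\ll1/p$. Then \eqref{eq:dec} gives
\begin{equation}\label{eq:twist}
 \sum_r\frac{F(r)}{\varphi(r)}\Bigl(\frac r{\varphi(r)}\Bigr)^3
 \le\bigl(1+O(1/w)\bigr)\sum_r\frac{F(r)}{\varphi(r)}.
\end{equation}
Hence, if $|f_\br|\le\prod_jF_j(r_j)$ with at most $k$ decreasing
functions $F_j$, then
\begin{equation}\label{eq:prod}
 \|f\|_1^2\le\|f\|_3^2\le2\prod_j\sum_r\frac{F_j(r)^2}{\varphi(r)}.
\end{equation}

We shall need to \emph{adjoin} a new shift $h_0$ to $f$. Let $Z\ge2$,
and let $Q_0$ be a multiple of $Q$ and of every $h_0-h_j$. Put
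\[
 T(r)=\sum_{s\le Z,\ (s,rQ_0)=1}\frac{\mu^2(s)}{\varphi(s)}.
\]
Define $\tilde f_{\br,s}=f_\br/T(r)$ for the squarefree $s$ in this sum,
and $\tilde f_{\br,s}=0$ otherwise, the entry $s$ being attached to
$h_0$. The hypothesis of \eqref{eq:mean} passes from $f$ to $\tilde f$.
If $n+h_0$ has no prime factor $p\le Z$ with $p\nmid Q_0$, then
$\Psi_{\tilde f}(n)=\Psi_f(n)$. Applying \eqref{eq:twist} to the sum
over $s$, and \eqref{eq:selberg} to $T(r)$, we get
\begin{equation}\label{eq:adjoin}
 \|\tilde f\|_a^2\le\frac{2Q_0}{\varphi(Q_0)\log Z}\,\|f\|_{a+1}^2
 \qquad(a=1,2).
\end{equation}

Every function $f$ used below has at most $k+1$ shifts, is bounded by
$L^2$, and is supported on $r\le R^3$. There are at most $R^3L^k$ such
vectors. Each term in the expansion of $\Psi_f^2$ has a period that is
at most $R^6$ and coprime to $W$. Therefore
\begin{equation}\label{eq:transfer}
 \sum_{x<n\le2x,\ W\mid n}\Psi_f(n)^2
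 =\frac xW\,\MM\Psi_f^2+O(x^{2/3}).
\end{equation}
This remains true with a factor $\one_{p\mid n+h_i}$ inserted in the
sum and in the mean, where $w<p\le z$. The error is negligible even
after summation over $i$, over $p\le z$, or over $h_0\le y$, and we
omit it from now on.

\medskip
\emph{Step 2: the weights.}
Let $A=C_1k\log k$, where $C_1\ge1$ is an absolute constant to be
chosen. We may assume that $A\le k^2$. Following \cite{M1}, for
$r\in\cS$ put
\[
 t(r)=\frac{\log r}{\log R},\qquad
 g(r)=\frac{\one_{r\le R}}{1+At(r)},
\]
and let $\gamma_a=\sum_{r\in\cS}g(r)^a/\varphi(r)$ for $a=1,2$. Note
that $g$ is decreasing and $\gamma_a\ge1$.

Let $S(t)$ be the sum of $1/\varphi(r)$ over $r\in\cS$ with
$r\le R^t$. By \eqref{eq:selberg}, $S(t)\gg\kappa Lt$. All prime
factors of $Q$ are at most $R^{1/A}$, so for $t\ge1/A$ we also have
\[
 S(t)\le\kappa\prod_{p\le R^t}(1-1/p)^{-1}\ll\kappa Lt.
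\]
Partial summation gives
\begin{equation}\label{eq:gamma}
 S(1)\asymp\kappa L,\qquad
 \gamma_1\asymp\frac{\kappa L\log A}A,\qquad
 \gamma_2\asymp\frac{\kappa L}A,
\end{equation}
with constants independent of $C_1$.

For the shifts $h_1,\dots,h_k$ we now fix
\[
 f_\br=(1-t(r))_+\prod_{j=1}^kg(r_j).
\]
Let $f^{(i)}$ be obtained by summing $f_\br/\varphi(r_i)$ over $r_i$,
and $f^{(i,j)}$ by summing $f_\br/\varphi(r_ir_j)$ over $r_i$ and
$r_j$. These are functions of the remaining entries, and
\begin{equation}\label{eq:marg}
 0\le f^{(i)}\le\gamma_1\prod_{l\ne i}g(r_l),\qquad
 0\le f^{(i,j)}\le\gamma_1^2\prod_{l\ne i,j}g(r_l).
\end{equation}
For $n>x$, we have $\Psi_f(n)=\Psi_{f^{(i)}}(n)$ if $n+h_i$ is prime,
and $\Psi_f(n)=\Psi_{f^{(i,j)}}(n)$ if $n+h_j$ is prime as well.

To bound $f^{(i)}$ from below, choose $r_1,\dots,r_k\in\cS$
independently at random. Give $r_i$ the law $g/(\gamma_1\varphi)$, and
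give the others the law $g^2/(\gamma_2\varphi)$. Since $tg\le1/A$,
\[
 \EE\sum_jt(r_j)\le\frac{S(1)}{A\gamma_1}+\frac{k\gamma_1}{A\gamma_2}
 \ll\frac1{\log k}+\frac1{C_1}.
\]
Fix $C_1$ so that this expectation is at most $1/4$ for large $k$. By
\eqref{eq:dec}, the $r_j$ fail to be pairwise coprime with probability
at most $k^2\sum_{p>w}(p-1)^{-2}\le1/4$. It follows that
\[
 \sum_\br\frac{f^{(i)}_\br}{\varphi(r)}\prod_{j\ne i}g(r_j)
 \ge\tfrac12\gamma_1\gamma_2^{k-1}.
\]
By Cauchy--Schwarz and \eqref{eq:gamma} respectively,
\begin{equation}\label{eq:lower}
 \|f^{(i)}\|_0^2\ge\tfrac14\gamma_1^2\gamma_2^{k-1},\qquad
 \gamma_1^2/\gamma_2\asymp\kappa L\rho.
\end{equation}

Define
\[
 \nu_0(n)=\frac{W\,\Psi_f(n)^2}{3x\gamma_2^k}
 \qquad(x<n\le2x,\ W\mid n),
\]
and $\nu_0(n)=0$ otherwise. Let $\nu$ be the restriction of $\nu_0$ to
the $\cH$-regular integers.

\medskip
\emph{Step 3: the upper bounds.}
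By \eqref{eq:mean} and \eqref{eq:prod} we have
$\MM\Psi_f^2\le2\gamma_2^k$, so $\sum_n\nu_0(n)\le1$.

For \eqref{eq:two}, adjoin $h_i$ and then $h_j$ to $f^{(i,j)}$, taking
$Q_0=Q$ and $Z=R$ each time. Call the result $f^*$. Then
$\Psi_{f^*}(n)=\Psi_f(n)$ whenever $n>x$ and both $n+h_i$ and $n+h_j$
are prime. By \eqref{eq:mean}, \eqref{eq:adjoin}, \eqref{eq:prod} and
\eqref{eq:marg},
\[
 \MM\Psi_{f^*}^2\ll\frac{\|f^{(i,j)}\|_3^2}{(\kappa L)^2}
 \ll\frac{\gamma_1^4\gamma_2^{k-2}}{(\kappa L)^2}\ll\rho^2\gamma_2^k.
\]
With \eqref{eq:transfer}, this proves \eqref{eq:two}.

For \eqref{eq:sup}, let $n$ be $\cH$-regular. Every prime factor of
$n+h_j$ that does not divide $Q$ exceeds $z$, so there are at most
$2k^5$ of them. Since $|\psi_r(a)|=1/\varphi(r/(r,a))$ and $g$ is
decreasing,
\[
 |\Psi_f(n)|\le\prod_j\sum_{r\in\cS}g(r)\,|\psi_r(n+h_j)|
 \le2^{2k^6}\gamma_1^k.
\]
Now \eqref{eq:sup} follows from $W\le\e^{2k^6}$ and
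$\gamma_1^2/\gamma_2\le L$.

\medskip
\emph{Step 4: one prime.}
Fix $i$. Expanding the $\psi_r$, we may write
\[
 \Psi_{f^{(i)}}(n)=\sum_\bd\lambda_\bd\prod_{j\ne i}\one_{d_j\mid n+h_j},
\]
where $\bd$ runs over vectors with $d\le R$. By \eqref{eq:marg} and
\eqref{eq:dec}, $|\lambda_\bd|\le\gamma_1^k\,d/\varphi(d)\le L^{2k}$.

Square this sum and impose $W\mid n$. The conditions coming from a pair
of vectors are either inconsistent or place $n+h_i$ in one reduced
class modulo $Wq$, where $q\in\cS$ and $q\le R^2$. Each $q$ arises from
at most $(3k)^{\omega(q)}$ consistent pairs. The modulus $Wq$ is
coprime to $B$ and less than $x^{1/3}$. By Cauchy--Schwarz, the trivial
bound $E(Wq)\ll x/\varphi(q)$, and \eqref{eq:BV},
\[
 L^{4k}\sum_{q\in\cS,\ q\le R^2}(3k)^{\omega(q)}\bigl(E(Wq)+2y\bigr)
 \ll xL^{O(k^2)}\e^{-c_1\sqrt L/2}\ll x\,\e^{-c_1\sqrt L/3}.
\]
Here $2y$ accounts for the shift of $(x,2x]$ by $h_i$. Hence
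\begin{equation}\label{eq:primesum}
 \sum_{\substack{x<n\le2x,\ W\mid n\\ n+h_i\text{ prime}}}\Psi_f(n)^2
 =\frac{\Pi}{\varphi(W)}\,\MM_i\Psi_{f^{(i)}}^2
  +O\bigl(x\,\e^{-c_1\sqrt L/3}\bigr),
\end{equation}
where $\MM_i$ is the mean over those $n$ for which $n+h_i$ has no prime
factor $p\le R$ with $p\nmid Q$.

For such a prime $p$, and distinct $j,l\ne i$, direct calculation gives
\begin{gather*}
 \MM_i\psi_p(n+h_j)=-\frac1{(p-1)^2},\qquad
 \MM_i\psi_p(n+h_j)^2=\frac1{p-1}+\frac{p-2}{(p-1)^3},\\
 \MM_i\psi_p(n+h_j)\psi_p(n+h_l)=-\frac{p+1}{(p-1)^3}.
\end{gather*}
So the $k\times k$ Gram matrix at $p$ is $D_p+U_p$, where
$D_p=\operatorname{diag}(1,\frac1{p-1},\dots,\frac1{p-1})$ and the
entries of $U_p$ are $O(p^{-2})$. Expand the tensor product of these
matrices. The term that uses $D_p$ at every prime contributes
$\|f^{(i)}\|_0^2$ to $\MM_i\Psi_{f^{(i)}}^2$.

Consider the term that uses $U_p$ exactly at the primes dividing some
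$q>1$. A pair of vectors contributes to it only if both become the same
vector $\mathbf s$ when those primes are removed. Each $\mathbf s$
arises from at most $k^{2\omega(q)}$ pairs. By \eqref{eq:marg}, both
coefficients are at most $\gamma_1\prod_{j\ne i}g(s_j)$. The remaining
matrices $D_p$ supply a factor $1/\varphi(s)$. Summing over
$\mathbf s$ and $q$, we see that all these terms together are at most
\[
 \gamma_1^2\gamma_2^{k-1}
 \Bigl(\prod_{p>w}\bigl(1+O(k^2/p^2)\bigr)-1\Bigr)
 \ll k^{-4}\gamma_1^2\gamma_2^{k-1}
\]
in absolute value. By \eqref{eq:lower}, then,
$\MM_i\Psi_{f^{(i)}}^2\ge\frac15\gamma_1^2\gamma_2^{k-1}$. The error in
\eqref{eq:primesum} is negligible, because $\gamma_a\ge1$ and
$W\le\exp(2L^{1/4})$. Using \eqref{eq:kappa} and \eqref{eq:lower}, we
obtain
\begin{equation}\label{eq:one0}
 \sum_{n:\ h_i\in\cP(n)}\nu_0(n)
 \gg\frac{W}{\varphi(W)L}\cdot\frac{\gamma_1^2}{\gamma_2}\gg\rho.
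\end{equation}

\medskip
\emph{Step 5: the irregular integers.}
To deduce \eqref{eq:one} from \eqref{eq:one0}, it suffices to show that
the integers that are not $\cH$-regular have total $\nu_0$-weight
$O(k^{-2})$. There are three cases.

First, some $n+h_i$ may have a prime factor $p\in(w,z]$ with $p\mid Q$.
Since $\Psi_f$ has a period coprime to $p$, the weight of these $n$ is
$\ll k\sum_{p\mid Q,\,p>w}1/p\ll k^{-2}$.

Second, some $n+h_i$ may have a prime factor $p\in(w,z]$ with
$p\nmid Q$. Then $p\nmid n+h_j$ for $j\ne i$, and so
$\Psi_f(n)=\Psi_{f'}(n)$, where $f'$ is supported on vectors with
$p\nmid r$ and
\[
 f'_\br=f_\br-f_{\br[i]}+\frac1{p-1}\sum_{j\ne i}f_{\br[j]}.
\]
Here $\br[j]$ is $\br$ with $r_j$ replaced by $pr_j$. For $t_0\ge0$,
the function $(1-t_0-t)_+/(1+At)$ of $t\ge0$ has Lipschitz constant at
most $2A$. Therefore
\[
 |f'_\br|\le2A\,t(p)\,\one_{r_i\le R}\prod_{j\ne i}g(r_j)
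 +\frac k{p-1}\prod_jg(r_j).
\]
By \eqref{eq:prod} and \eqref{eq:gamma},
$\|f'\|_1^2\ll(A^3t(p)^2+k^2/p^2)\gamma_2^k$. As $\Psi_{f'}$ has a
period coprime to $p$, the weight of these $n$ is
\[
 \ll k\sum_{w<p\le z}\frac1p\Bigl(A^3t(p)^2+\frac{k^2}{p^2}\Bigr)
 \ll kA^3\Bigl(\frac{\log z}{L}\Bigr)^2+\frac{k^3}{w^2}\ll k^{-3}.
\]

Third, $n+h_0$ may be rough for some $h_0\in[1,y]\setminus\cH$. Adjoin
$h_0$ to $f$, with $Z=z$ and $Q_0=Q\prod_j|h_0-h_j|$. By
\eqref{eq:adjoin}, the weight of these $n$ for a given $h_0$ is
\[
 \ll\frac1{\kappa\log z}\prod_{j=1}^k\Phi(|h_0-h_j|),
 \qquad\text{where}\qquad
 \Phi(a)=\prod_{p\mid a,\ p>w}\Bigl(1-\frac1p\Bigr)^{-1}.
\]
By H\"older's inequality, the sum of the product over $h_0$ is at most
\[
 2\sum_{a\le y}\Phi(a)^k\le2y\prod_{p>w}\bigl(1+O(k/p^2)\bigr)\ll y.
\]
So the weight in this case is $\ll yk^5(\log k)/L\ll k^{-2}$. The lemma
follows.
\end{proof}

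\begin{proof}[Proof of Theorem \ref{thm:1}]
With the constants of Lemma \ref{lem:1}, put
\[
 \theta=\frac1{8(1+C_0/c_0^2)},\qquad G=\lceil2/\theta\rceil,\qquad
 b=\lceil\e^{4Gm/c_0}\rceil,\qquad K=C_2m^2,
\]
where $C_2$ is a large integer. Let $k=GKb$ and $\tau=(\log k)/G$.
Since $\log k\ll m+\log C_2$, we can fix $C_2$, independently of $m$,
so that $k$ exceeds any given constant and
\begin{equation}\label{eq:param}
 c_0\tau\ge2(m+1),\qquad C_0\tau^2/K\le\theta.
\end{equation}
As $y\ge k\ell$, the hypotheses \eqref{eq:range} imply $L\ge k^{29}$.

We first choose the tuples. Since $\ell\ge w^3$, the linear sieve
\cite[Chapter 8]{HR} shows that each interval of the array contains
$\gg\ell/\log k$ integers with no prime factor up to $w$. Pick one such
integer $h_i$ from each interval, uniformly and independently. For
$i\ne j$, a prime $p$ divides $h_i-h_j$ with probability
$\ll(1/p+1/\ell)\log k$, and never if $p>y$. The sum in \eqref{eq:good}
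therefore has expectation
\[
 \ll k^2(\log k)\Bigl(\frac1w+\frac{\log y}\ell\Bigr)\ll k^{-4}\log k.
\]
So at least half of the choices satisfy \eqref{eq:good}. This gives at
least $(\ell/k)^k$ sets $\cH$ to which Lemma \ref{lem:1} applies.

Fix one of them. Define a random set $\cP\subseteq\cH$ by taking
$\cP=\cP(n)$ with probability $\nu(n)$, and $\cP=\varnothing$ with the
remaining probability. Let $X$ be the number of elements of $\cP$ in a
given row. By \eqref{eq:one} and \eqref{eq:two},
\[
 \EE X\ge c_0\tau\ge2(m+1),\qquad
 \EE X^2\le\EE X+C_0\tau^2\le(1+C_0/c_0^2)(\EE X)^2.
\]
By the Paley--Zygmund inequality, $X\ge m+1$ with probability at least
$2\theta$. By \eqref{eq:two} and \eqref{eq:param}, some cell of the row
contains two elements of $\cP$ with probability at most
$Kb^2C_0\rho^2=C_0\tau^2/K\le\theta$. Hence each row is $m$-separated
with probability at least $\theta$.

Let $V$ be the number of $m$-separated rows. Then
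$\EE V\ge G\theta\ge2$, while $V\le1+G\one_{V\ge2}$. So $V\ge2$ with
probability at least $1/G$. By \eqref{eq:sup}, at least
$x\,\e^{-k^7}/(GL^k)$ integers $n$ are $\cH$-regular and have two
$m$-separated rows. For these $n$ we have $\cP(n)\subseteq\cH$, so
$\cP(n)$ lies in the array and meets each interval at most once.

No $n$ is regular for two different sets $\cH$. Summing over $\cH$, we
obtain at least
\[
 \Bigl(\frac\ell k\Bigr)^k\frac{x\,\e^{-k^7}}{GL^k}
 \ge x\,\e^{-k^8}\Bigl(\frac\ell L\Bigr)^k
\]
integers $n$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
We construct arrays that will serve for all three corollaries. Take
$G,K,b,k$ from Theorem \ref{thm:1}, and put
\[
 M=4^{K+2}b,\qquad\xi(u,a)=4^u(b+a)\qquad(1\le u\le K,\ 0\le a<b).
\]
The $\xi(u,a)$ are distinct multiples of $4$, and
\begin{equation}\label{eq:xi}
 4^ub\le\xi(u,a)<2\cdot4^ub\le M/8.
\end{equation}
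Choose a sign $\varepsilon=\pm1$, and choose one of the two functions
\begin{equation}\label{eq:s}
 s(v)=G+v-1\qquad\text{or}\qquad s(v)=G-v.
\end{equation}
Define the integers
\[
 \beta(v,u,a)=M^{G+v}+\varepsilon M^{s(v)}\xi(u,a).
\]
They are distinct, and
\begin{equation}\label{eq:rows}
 \tfrac78M^{G+v}<\beta(v,u,a)<\tfrac98M^{G+v}.
\end{equation}
Let $J(v,u,a)$ consist of the integers in $(2\ell\beta,2\ell\beta+\ell]$,
where $\beta=\beta(v,u,a)$ is called the \emph{label} of these integers.
This array lies in $[1,y]$ with $y=5M^{2G}\ell$. By \eqref{eq:rows}, its
rows follow one another in the order $v=1,\dots,G$.

The difference of two points of the array differs by less than $\ell$
from $2\ell$ times the difference of their labels. So a strict
inequality between two differences of labels implies the same
inequality for the points. We may therefore compare gaps by their
labels.

Let $n$ be as in Theorem \ref{thm:1}. The elements of $\cP(n)$ in an
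$m$-separated row give at least $m+1$ consecutive primes. Let
$\xi_0<\xi_1<\cdots$ be the corresponding values of $\xi$. They come
from different cells, so $\xi_{j+1}>2\xi_j$ by \eqref{eq:xi}. Hence
\[
 \xi_{j+1}-\xi_j>\xi_j>\xi_j-\xi_{j-1}.
\]
The gaps within this row thus increase if $\varepsilon=1$, and decrease
if $\varepsilon=-1$.

It remains to count the runs. We have $k=\e^{O(m)}$ and
$M^{2G}=\e^{O(m^2)}$. Take
\[
 \ell=\Bigl\lfloor\frac{L}{5k^8M^{2G}}\Bigr\rfloor.
\]
If $m\le c\sqrt{\log L}$ and $c$ is small enough, then
$\ell\ge L^{1/2}$ and \eqref{eq:range} holds. Theorem \ref{thm:1}
supplies at least
\[
 x\exp\bigl(-k^8-O(km^2)\bigr)\ge x\exp(-\e^{O(m)})
\]
integers $n$. For each of them, $(n,n+y]$ contains a run with the
required pattern. A given run arises from at most $y\le L$ values of
$n$, and its primes are at most $3x$. Replacing $x$ by $x/3$ and
adjusting the constants, we obtain \eqref{eq:count}.
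\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
We use the same arrays. Let $n$ be as in Theorem \ref{thm:1}, and let
row $v$ be the later of two $m$-separated rows. The earlier rows
contain at least two elements of $\cP(n)$. Take the last two of these,
followed by the elements of $\cP(n)$ in row $v$. They give consecutive
primes. Let $\delta_1,\delta_2,\dots$ be the successive differences of
their labels, so that $\delta_2$ is the gap that enters row $v$.

Since $M\ge64$, it follows from \eqref{eq:xi} and \eqref{eq:rows} that
\[
 \delta_1<\tfrac98M^{G+v-1},\qquad
 \delta_2>\tfrac12M^{G+v},\qquad
 4M^{s(v)}\le\delta_j<\tfrac18M^{s(v)+1}\quad(j\ge3).
\]
Thus $\delta_2$ is the largest gap. As before, $\delta_3,\delta_4,\dots$
increase if $\varepsilon=1$ and decrease if $\varepsilon=-1$.

With the first choice in \eqref{eq:s}, these bounds show that
$\delta_1$ is the smallest gap. Now make the second choice. If both
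ends of $\delta_1$ lie in one row $v'<v$, then
$\delta_1\ge4M^{s(v')}\ge4M^{s(v)+1}$. If they lie in different rows,
then $\delta_1>\frac12M^{G+2}$. Either way $\delta_1>\delta_j$ for all
$j\ge3$, so $\delta_1$ is the second largest gap.

The four choices of $\varepsilon$ and $s$ therefore give the first four
patterns for $(\delta_1,\dots,\delta_m)$. When $\varepsilon=1$, the run
$(\delta_2,\dots,\delta_{m+1})$ has the fifth pattern. To obtain the
reversals, replace every label $\beta$ by $2M^{2G}-\beta$; the
resulting array still lies in $[1,y]$. The count is the same as in the
proof of Corollary \ref{cor:1}.

For $m=3$, the patterns obtained are
\[
 123,\quad 321,\quad 132,\quad 231,\quad 312,\quad 213,
\]
which proves (a). For $m=4$, they include
\[
 1234,\quad 2341,\quad 1423,\quad 1432,\quad
 4123,\quad 3241,\quad 3214,\quad 4321.
\]
These realize all eight sequences of rises and falls, which proves (b).
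\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
Use the same arrays with $\ell=k^{22}$. Then
$y=5M^{2G}k^{22}=\exp(O(m^2))$, and $\log y\le k^2$. So
\eqref{eq:range} holds once $x$ is large in terms of $m$. For every
such $x$, the two preceding proofs give an $n\in(x,2x]$ for which
$(n,n+y]$ contains a run with the required pattern.
\end{proof}

\end{document}
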